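\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cl}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Small perturbations of Banach algebras\\[1mm]
of differentiable functions}

\vspace{8mm}
{\bf Abstract}\\[3mm]
\begin{minipage}{12cm}
Let $M$ be a compact connected manifold and $A=C^k(M)$ with $1\le k<\infty$.
We settle Johnson's stability problem for $A$: in contrast with $C(M)$, this
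algebra is not stable under small perturbations of its multiplication. More
precisely, let $B$ be an algebra of continuous, finitely differentiable or
H\"older functions on any compact manifold, with values in any unital Banach
algebra. We prove that $B$ is isomorphic to arbitrarily small perturbations of
$A$ if and only if $A$ and $B$ are isomorphic as Banach spaces. Hence
commutativity, semisimplicity and the topology of $M$ can all be destroyed by
arbitrarily small perturbations. The same holds when $A$ is a H\"older algebra.
We then show that the bounded Hochschild cohomology $H^d(A,A)$ is non-Hausdorff
for every $d\ge2$, and that the Lipschitz algebra of a compact metric space is
stable only when the space is finite.
\end{minipage}

\vspace{4mm}
\begin{minipage}{11cm}\footnotesize
{\bf Keywords:} perturbation of Banach algebras, Hochschild cohomology,
differentiable functions\\[1mm]
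{\bf AMS Classification:} Primary 46J10, 46H25, Secondary 46E15, 16S80
\end{minipage}
\end{center}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The perturbation theory of Banach algebras was founded in 1977 by Johnson
\cite{Joh77,Joh77b} and by Raeburn and Taylor \cite{RT77}. It is an analytic
counterpart of Gerstenhaber's theory of formal deformations. An
{\em $\varepsilon$-perturbation} of a Banach algebra $A$ is a bilinear operation
$\times$ on the same Banach space such that
\begin{description}
\item[(i)] $\times$ is associative,
\item[(ii)] $\|f\times g-fg\|\le\varepsilon\|f\|\,\|g\|$ for all $f,g\in A$.
\end{description}
The algebra $A$ is {\em stable} if, for some $\varepsilon>0$, all its
$\varepsilon$-perturbations are isomorphic to $A$. The stability problem asks
which algebras have this property, and what the perturbations of the others look
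like.

The general criterion of \cite{Joh77,RT77} says that $A$ is stable if the bounded
Hochschild cohomology groups $H^2(A,A)$ and $H^3(A,A)$ vanish. Among function
algebras, stability was proved for $C(K)$ by Johnson \cite{Joh77}, for the disc
algebra by Rochberg \cite{Roc79}, and for $H^\infty$ of the disc by Jarosz
\cite{Jar88}. See \cite[\S6]{Cra04} for a homological treatment of smooth
deformations of $C(K)$, and \cite{Jar15} for the ball algebra. Uniform algebras
need not be stable, but their small perturbations are always isomorphic to
uniform algebras, and so remain commutative and semisimple \cite{Jar85}.

In this article we treat the other classical family of function algebras, those
of {\em finite smoothness}, the simplest being $C^1[0,1]$. There is some reason
to expect them to be rigid. The continuous Hochschild cohomology of $C^\infty(M)$
consists of the multivector fields, and the noncommutative formal deformations of
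that algebra come from Poisson structures. In contrast, $C^k(M)$ has no nonzero
bounded derivation \cite{SW55}, and all its bounded formal deformations are
commutative (Remark \ref{RemFormal}). We shall see that its small perturbations
are nevertheless very diverse.

Two definitions are needed to state the result.
\begin{itemize}
\item A Banach algebra $B$ is a {\em neighbour} of $A$ if, for every
$\varepsilon>0$, it is isomorphic to an $\varepsilon$-perturbation of $A$.
Equivalently, there are isomorphisms of Banach spaces $T:A\to B$ whose
{\em defect}
\[
 D_T(f,g)=T^{-1}(Tf\cdot Tg)-fg
\]
has arbitrarily small norm. This property is unchanged by passing to equivalent
norms.
\item A {\em class} $\Cl$ is either $C^k$, of {\em order} $s=k$, or
$C^{k,\alpha}$ with $0<\alpha\le1$, of order $s=k+\alpha$. Here $k\ge0$ is an
integer. If $N$ is a manifold and $R\neq0$ is a unital Banach algebra,
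$\Cl(N,R)$ is the Banach algebra of $R$-valued functions of class $\Cl$, and
$\Cl(N)=\Cl(N,\CC)$.
\end{itemize}
All manifolds are smooth, compact, nonempty and of pure dimension at least one.
They may have a boundary.

\begin{theorem}\label{Main}
Let $M$ be a connected manifold, $\Cl$ a class of order $s>0$, and $A=\Cl(M)$.
\begin{enumerate}
\item Let $B=\Cl'(N,R)$, where the class $\Cl'$, the manifold $N$ and the unital
Banach algebra $R$ are arbitrary. Then $B$ is a neighbour of $A$ if and only if
$A$ and $B$ are isomorphic as Banach spaces. The perturbed products can be chosen
to have the same unit as $A$.
\item If $\dim N=\dim M$ and $\dim R<\infty$, then $\Cl(N,R)$ is a neighbour of
$A$. In particular, $A$ is not stable.
\item For every $d\ge2$, the space $H^d(A,A)$ is non-Hausdorff and
infinite-dimensional.
\item For a compact metric space $K$, the algebra $\Lip(K)$ is stable if and only
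if $K$ is finite. If $K$ is infinite, $\Lip(K)\times M_2(\CC)$ is a neighbour of
$\Lip(K)$, and statement 3 holds for $\Lip(K)$.
\end{enumerate}
\end{theorem}

For example, an arbitrarily small change in the product of $C^1(S^2)$ turns it
into the algebra of $C^1$ functions on a surface of any prescribed genus. Another
such change turns it into $M_2(C^1(S^2))$, which has no character at all. The
dimension of the character space can change too: every $C(N)$ is a neighbour of
$C^1[0,1]$ (Corollary \ref{CorDim}).

The proof rests on the following observation. On a ball of radius $r$, a function
in the unit ball of $A$ is nearly constant. Suppose that an isomorphism $T$ and
its inverse move supports by $O(r)$ and are bounded in the norms adapted to that
scale. Then $T$ is nearly multiplicative as soon as it behaves correctly on
smooth functions, however much it rearranges the fine structure. We construct
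such isomorphisms with Pe{\l}czy\'nski's decomposition method \cite{Pel60},
carried out with control over $M$ in the manner of Pedersen and Weibel
\cite{PW85}. This is prepared in Sections \ref{SecControl} and \ref{SecScale},
and statements 1 and 2 are proved in Section \ref{SecConstr}. Statements 3 and 4
only need a version of the construction near one point. They are proved in
Section \ref{SecCohom}. Appendix \ref{App} contains some routine estimates.

Let us situate these results. The Banach space isomorphisms of Corollary
\ref{CorBanach} are classical in the scalar case, see \cite{Mit70,BFT69}. What we
add is that the isomorphisms can be made almost multiplicative. For H\"older
algebras, varying the exponent is a familiar way to produce nearby non-isomorphic
algebras (compare \cite{Jar85}), and we claim no novelty for bare instability in
that case. We know of no earlier answer for $C^k(M)$, and of no earlier result
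like statement 1. Non-vanishing theorems for the cohomology of $C^k$ and
Lipschitz algebras with other coefficient modules are due to Kleshchev
\cite{Kle88} and Kawamura \cite{Kaw20}. Finally, there is a second, metric,
notion of perturbation, in which $\|T\|\,\|T^{-1}\|$ is close to $1$
\cite{Jar85,Jar15}. We do not bound this quantity, and we make no assertion about
that notion.

\smallskip
\noindent{\bf Notations:} Scalars are complex. We put $I=[0,1]$. A
{\em homothety} is a map $y\mapsto y_0+ty$ with $t>0$. From now on $M$ is
connected, of dimension $n$, and carries a Riemannian distance. The class $\Cl$
has order $s>0$ unless stated otherwise, and
\[
 A=\Cl(M),\qquad m=\lfloor s\rfloor,\qquad s_1=\min(s,1),\qquad
 \theta=\min(s_1,\,m+1-s)>0 .
\]
The {\em scale} $r$ runs through the numbers $2/\nu$, $\nu=2,3,\dots$ Most objects
depend on $r$, which is omitted from the notation. The letter $C$, and the
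constants implicit in $O(\cdot)$, never depend on $r$.

\section{Operators controlled over a manifold}\label{SecControl}

\begin{defi}
A {\em space over $M$} is the datum, for each $r$, of a Banach space $E$, a
finite family of seminorms $|\cdot|_i$ on $E$, and points $x_i\in M$, such that
$\|v\|_r=\max_i|v|_i$ defines the topology of $E$. We say that $|\cdot|_i$ is
{\em located} at $x_i$. For $x\in M$ and $c>0$ we put
\[
 |v|_{x,c}=\max\{|v|_i:\dist(x_i,x)\le cr\},
\]
the empty maximum being $0$. A family of linear maps $T:E\to F$ between spaces
over $M$ is {\em controlled} if there is a constant $C$ such that
\[
 |Tv|_i\le C\,|v|_{x_i,C}
\]
for every $r$, every $v\in E$ and every seminorm $|\cdot|_i$ of $F$. A
{\em controlled isomorphism} is a controlled bijection with controlled inverse.
\end{defi}

Sums and composites of controlled maps are controlled. A controlled map satisfies
$\|Tv\|_r\le C\|v\|_r$. A direct sum $E\oplus F$ carries the seminorms of both
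summands. We call $E$ a {\em retract} of $F$ if there are controlled maps
$E\to F\to E$ whose composite is the identity.

Let $(x_i)_{i\in\Lambda}$ be a finite family of points of $M$, depending on $r$,
and let $X$ be a Banach space which does not depend on $r$. Then $X^\Lambda$ is a
space over $M$, with $|\xi|_i=\|\xi_i\|$ located at $x_i$. An isomorphism
$X\cong X'$ induces a controlled isomorphism $X^\Lambda\cong X'^\Lambda$.

\begin{prop}\label{PropAbsorb}
Let $S$ stand for $c_0$ or for $\ell^\infty$, and suppose that $X\cong S(X)$. Let
$E$ be a retract of $X^\Lambda$.
\begin{enumerate}
\item There is a controlled isomorphism
$\Phi=(\Phi_1,\Phi_2):X^\Lambda\to X^\Lambda\oplus E$.
\item Let $F$ be a space over $M$, with controlled maps $e:X^\Lambda\to F$ and
$q:F\to X^\Lambda$ such that $qe=\id$. Then there is a controlled isomorphism
$U:F\to F\oplus E$ such that
\[
 \|Uf-(f,0)\|_r\le C\|qf\|_r\qquad(f\in F).
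\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\mathsf a:E\to X^\Lambda$ and $\mathsf b:X^\Lambda\to E$ be controlled,
with $\mathsf{ba}=\id$, and put $P=\mathsf{ab}$. The space $S(X)^\Lambda$ consists
of sequences $(\xi^1,\xi^2,\dots)$ in $X^\Lambda$, with the seminorms
$\sup_\nu|\xi^\nu|_i$. The map $S(X)^\Lambda\oplus E\to S(X)^\Lambda$ given by
\[
 \big((\xi^\nu),v\big)\mapsto
 \big(\mathsf av+(1-P)\xi^1,\ P\xi^1+(1-P)\xi^2,\ P\xi^2+(1-P)\xi^3,\dots\big)
\]
has the inverse
\[
 (\eta^\nu)\mapsto
 \Big(\big((1-P)\eta^\nu+P\eta^{\nu+1}\big)_\nu,\ \mathsf b\eta^1\Big).
\]
Both maps are controlled. It remains to use $S(X)^\Lambda\cong X^\Lambda$.

2. Put
\[
 Uf=(f-eqf+e\Phi_1qf,\ \Phi_2qf).
\]
Its inverse is $(f,v)\mapsto f-eqf+e\Phi^{-1}(qf,v)$. Both maps are controlled,
and $Uf-(f,0)$ is the image of $qf$ under a controlled map.
\end{proof}

\section{Function spaces at a small scale}\label{SecScale}

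In this section we make $A$ and $B$ into spaces over $M$ to which Proposition
\ref{PropAbsorb} applies. In the first two subsections the manifold $N$, the
algebra $R$ and the class $\Cl$ are arbitrary, and the order $s=0$ is allowed. We
write there $n=\dim N$ and
\[
 Y=\Cl(I^n,R),\qquad
 X=X(\Cl,n,R)=\begin{cases}c_0(Y)&\text{if }\Cl=C^k,\\
 \ell^\infty(Y)&\text{if }\Cl=C^{k,\alpha}.\end{cases}
\]
Clearly $X\cong c_0(X)$ in the first case and $X\cong\ell^\infty(X)$ in the
second. Every finite power of $X$ is isomorphic to $X$.

\subsection{Grids}

Cover $N$ by a fixed finite set of coordinate cubes. Cut each of them into
overlapping subcubes of side $r$, with vertices in $(r/2)\mathbb Z^n$, and
parametrize each subcube by a homothety. This gives a finite family of embeddings
$\kappa_i:I^n\to N$, the {\em grid of scale $r$}. Let $K_i=\kappa_i(I^n)$, let
$x_i$ be the image of the centre of $I^n$, and put
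\[
 |f|_i=\|f\circ\kappa_i\|_Y,\qquad \|f\|_r=\max_i|f|_i .
\]
The symbol $\|f\|$ denotes a fixed norm of $\Cl(N,R)$. The following facts are
verified in Appendix \ref{App}.

\begin{lemma}\label{LemGrid}
The grids have the following properties.
\begin{enumerate}
\item Each $K_i$ has diameter $O(r)$. For fixed $c$, a ball of radius $cr$
contains $x_i$ for only $O(1)$ indices $i$.
\item There is a smooth partition of unity $(\varphi_i)$, independent of the
class, with $\varphi_i$ supported in the interior of $K_i$ relative to $N$, which
has the following property. For $u\in Y$ let $[u]_i$ be the function
$\varphi_i\cdot(u\circ\kappa_i^{-1})$, extended by zero. Then
$\|[u]_i\|_r\le C\|u\|_Y$. If $u$ is supported in $[\frac14,\frac34]^n$, then also
$\|u\circ\kappa_i^{-1}\|_r\le C\|u\|_Y$.
\item $C^{-1}r^s\|f\|\le\|f\|_r\le C\|f\|$.
\item Let $N=M$, $R=\CC$ and $s>0$. Fix $c>0$ and an integer $\ell$. For $f\in A$
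and $x\in M$ there is $p\in C^\infty(M)$ such that
\[
 \|p\|_{C^\ell}\le C\|f\|,\qquad |f-p|_{x,c}\le Cr^s\|f\| .
\]
Moreover $|f-f(x)|_{x,c}\le Cr^{s_1}\|f\|$.
\end{enumerate}
\end{lemma}

Note that
\begin{equation}\label{EqGlue}
 f=\sum_i[f\circ\kappa_i]_i,\qquad |fg|_i\le C|f|_i\,|g|_i .
\end{equation}

\subsection{Complemented copies of $X$}

The point of the next lemma is that its constant does not depend on the size of
the open set.

\begin{lemma}\label{LemCopy}
There is a constant $C$ with the following property. For every nonempty open set
$O\subset(\frac14,\frac34)^n$ there are operators $e_O:X\to Y$ and $q_O:Y\to X$,
of norm at most $C$, such that
\begin{enumerate}
\item $q_Oe_O=\id$,
\item every $e_O\xi$ is supported in $O$,
\item $q_Ou=0$ if $u$ agrees on $O$ with a polynomial of degree at most
$m=\lfloor s\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be Lagrange interpolation by polynomials of degree at most $m$ in each
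variable, at a fixed product set of $(m+1)^n$ nodes in $(0,\frac14)^n$. Let $\tau$
be the homothety of $I^n$ onto $[\frac12,\frac34]^n$. The operator
\[
 \Delta u=(u-Lu)\circ\tau
\]
is bounded on $Y$ and kills the polynomials of degree at most $m$. Hestenes'
reflection \cite{Hes41}, applied in each variable and followed by a cut-off,
gives a bounded operator $\mathcal E:Y\to Y$ such that
$(\mathcal Eu)\circ\tau=u$ and $\mathcal Eu$ has compact support in
$(\frac14,1)^n$. Then $L\mathcal E=0$, so that $\Delta\mathcal E=\id$.

Choose homotheties $\sigma_\nu$, of ratios $t_\nu\to0$, which map $I^n$ onto
pairwise disjoint cubes in a compact subset of $O$. Define
\[
 e_O\xi=\sum_\nu t_\nu^{\,s}\,(\mathcal E\xi_\nu)\circ\sigma_\nu^{-1},\qquad
 q_Ou=\big(t_\nu^{-s}\,\Delta(u\circ\sigma_\nu)\big)_\nu ,
\]
the summands being extended by zero.

The $\nu$-th summand has norm at most $C\|\xi_\nu\|$ in $Y$. The supports are
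disjoint, so a derivative at a point involves at most one summand, and a H\"older
quotient at most two. Hence the norm of a finite partial sum is at most $C$ times
the largest $\|\xi_\nu\|$ occurring in it. If $\Cl=C^k$, then $\xi_\nu\to0$ and
the series converges in $Y$. If $\Cl=C^{k,\alpha}$, the $\nu$-th summand has
$C^k$ norm at most $Ct_\nu^\alpha\|\xi_\nu\|$. The series then converges in
$C^k$, and the H\"older bound passes to the limit. Thus $\|e_O\|\le C$.

Let $P_\nu$ be the Taylor polynomial of $u$ of degree $k\le m$ at $\sigma_\nu(0)$.
Taylor's formula gives $\|(u-P_\nu)\circ\sigma_\nu\|_Y\le Ct_\nu^s\|u\|_Y$. If
$\Cl=C^k$, the left side is even $o(t_\nu^s)$, by uniform continuity of the
derivatives of order $k$. Since $\Delta$ kills $P_\nu\circ\sigma_\nu$, the map
$q_O$ takes values in $X$, and $\|q_O\|\le C$. Properties 1--3 follow directly
from the formulas.
\end{proof}

\begin{cor}\label{CorBanach}
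As Banach spaces, $\Cl(N,R)\cong X(\Cl,\dim N,R)$.
\end{cor}

\begin{proof}
Fix one grid and put $F=\Cl(N,R)$. By \eqref{EqGlue}, $F$ is isomorphic to a
complemented subspace of a finite power of $Y$, hence of $X$. By Lemma
\ref{LemCopy}, $X$ is isomorphic to a complemented subspace of $F$. The formulas
in the proof of Proposition \ref{PropAbsorb} now give $X\cong X\oplus F$ and
$F\cong F\oplus X$.
\end{proof}

\subsection{The algebra $A$ as a space over $M$}

We return to $A=\Cl(M)$ with $s>0$, and fix $B=\Cl'(N,R)$. From now on $Y$, $X$
and the grid $(\kappa_i)_{i\in\Lambda}$ refer to $A$, and primed letters refer to
$B$. Fix an integer $\ell$ which exceeds the orders of $\Cl$ and $\Cl'$ by at
least $1$. We locate the seminorm $|\cdot|_i$ of $A$ at $x_i$.

Let $p\in C^\infty(M)$. The derivatives of $p\circ\kappa_i$ of order $l\le\ell$
are $O(r^l\|p\|_{C^\ell})$. Hence its Taylor polynomial $P_i$ of degree $m$ at the
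origin satisfies
\begin{equation}\label{EqTaylor}
 \|p\circ\kappa_i-P_i\|_{C^\ell}\le Cr^{m+1}\|p\|_{C^\ell}.
\end{equation}

\begin{prop}\label{PropA}
The space $A$ has the following properties.
\begin{enumerate}
\item It is a retract of $X^\Lambda$.
\item There are controlled maps $e:X^\Lambda\to A$ and $q:A\to X^\Lambda$ such
that $qe=\id$, $q1=0$ and $\|qp\|_r\le Cr^{m+1}\|p\|_{C^\ell}$ for smooth $p$.
\item There are a finite subset $\Sigma$ of the interior of $M$ and a linear map
$\Pi$ from functions on $\Sigma$ to $C^\infty(M)$ such that $\Pi1=1$ and, for all
$j\in\Lambda$ and all smooth $p$,
\begin{align}
 \|(\Pi f)\circ\kappa_j\|_{C^\ell}
 &\le C\max\{|f(y)|:y\in\Sigma,\ \dist(y,x_j)\le Cr\},\label{EqPi1}\\
 \|(\Pi p-p)\circ\kappa_j\|_{C^\ell}&\le Cr^{m+1}\|p\|_{C^\ell}.\label{EqPi2}
\end{align}
Here $\Pi$ acts on functions on $M$ through their restrictions to $\Sigma$.
\end{enumerate}
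\end{prop}

\begin{proof}
In each sum over $i$ below, the $i$-th term is supported in $K_i$. By Lemma
\ref{LemGrid}.1, only $O(1)$ terms contribute on a given $K_j$, and they have
$\dist(x_i,x_j)=O(r)$. Each of them is estimated by Lemma \ref{LemGrid}.2.

1. The maps $f\mapsto(f\circ\kappa_i)_i$ and $(u_i)\mapsto\sum_i[u_i]_i$ make $A$
a retract of $Y^\Lambda$, which is a retract of $X^\Lambda$.

2. Choose nonempty open sets $O_i\subset(\frac14,\frac34)^n$ such that the sets
$\kappa_i(O_i)$ are pairwise disjoint. Put
\[
 e\xi=\sum_i(e_{O_i}\xi_i)\circ\kappa_i^{-1},\qquad
 (qf)_i=q_{O_i}(f\circ\kappa_i).
\]
These maps are controlled. Lemma \ref{LemCopy} and the disjointness give $qe=\id$
and $q1=0$. The estimate follows from \eqref{EqTaylor}, because $q_{O_i}P_i=0$.

3. Let $L$ be the interpolation operator in the proof of Lemma \ref{LemCopy}, and
let $\Sigma$ be the set of images of its nodes under all the $\kappa_i$. Put
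\[
 \Pi f=\sum_i[L(f\circ\kappa_i)]_i .
\]
Then $\Pi1=1$, and Lemma \ref{LemGrid}.2 for the class $C^\ell$ gives
\eqref{EqPi1}. Finally
\[
 \Pi p-p=\sum_i\big[(L-\id)(p\circ\kappa_i-P_i)\big]_i ,
\]
so \eqref{EqPi2} follows from \eqref{EqTaylor}.
\end{proof}

\subsection{The algebra $B$ as a space over $M$}

For each $r$ we choose a smooth map $h:N\to M$ such that every point $y$ of the
finite set $\Sigma\cup\{x_i:i\in\Lambda\}$ is the constant value of $h$ on some
nonempty open set $N_y$. To obtain it, take a smooth function $N\to\RR$ whose
image contains $I$. Compose it with a smooth path in the interior of $M$ which
stays at each of these points during some subinterval of $I$. The path exists
because $M$ is connected.

Next we choose a grid $(\kappa'_j)_{j\in\Lambda'}$ of $N$, with cubes $K'_j$. Its
scale $\rho=\rho(r)$ is taken so small that the following conditions hold.
\begin{description}
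\item[(a)] For each $j\in\Lambda'$ there is $\pi(j)\in\Lambda$ such that
$h(K'_j)\subset K_{\pi(j)}$ and all partial derivatives of orders $1,\dots,\ell$
of $\kappa_{\pi(j)}^{-1}\circ h\circ\kappa'_j$ are bounded by $1$.
\item[(b)] For each $i\in\Lambda$ there is $i^*\in\Lambda'$ with
$K'_{i^*}\subset N_{x_i}$.
\end{description}
This is possible. The interiors of the $K_i$ cover $M$, so the inclusions in (a)
follow from Lebesgue's covering lemma. For fixed $r$ and $h$, the derivatives in
(a) tend to zero with $\rho$. Condition (b) is clear for small $\rho$.

We make $B$ a space over $M$ by locating $|b|_j=\|b\circ\kappa'_j\|_{Y'}$ at
$x_{\pi(j)}$. The constants of Lemma \ref{LemGrid} for $N$ do not depend on
$\rho$, and therefore not on $r$. If $z\in K'_j$, then $|\cdot|_j$ is located
within $O(r)$ of $h(z)$. In particular, two cubes of $N$ which meet have their
seminorms located within $O(r)$ of each other, and $|\cdot|_{i^*}$ is located
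within $O(r)$ of $x_i$.

Consider the unital homomorphism
\[
 \iota:C^\infty(M)\to B,\qquad \iota p=(p\circ h)\,1_R .
\]
By (a) and the chain rule,
\begin{equation}\label{EqIota}
 |\iota p|_j\le C\|p\circ\kappa_{\pi(j)}\|_{C^\ell}.
\end{equation}

\begin{prop}\label{PropB}
The space $B$ has the following properties.
\begin{enumerate}
\item It is a retract of $X'^\Lambda$.
\item There are controlled maps $e':X'^\Lambda\to B$ and $q':B\to X'^\Lambda$ such
that $q'e'=\id$ and $q'\iota=0$.
\item There are controlled maps $J:A\to B$ and $Q:B\to A$ such that $J1=1$, $Q1=1$
and, for smooth $p$,
\[
 \|Jp-\iota p\|_r+\|QJp-p\|_r\le Cr^{m+1}\|p\|_{C^\ell}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Recall that $X'$ is a space of sequences in $Y'$ with the supremum norm. Send
$b\in B$ to the element of $X'^\Lambda$ whose $i$-th component is the finite list
$(b\circ\kappa'_j)_{\pi(j)=i}$, followed by zeros. This map is controlled,
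whatever the lengths of the lists. In the other direction, read off the
corresponding entries $u_j$ of an element of $X'^\Lambda$ and form
$\sum_j[u_j]_j$. On a given cube of $N$ only the $O(1)$ cubes which meet it
contribute, so this map is controlled too. By \eqref{EqGlue} the composite is the
identity of $B$.

2. For $i\in\Lambda$, choose nonempty open sets
$O_i\subset(\frac14,\frac34)^{\dim N}$ such that the sets $\kappa'_{i^*}(O_i)$ are
pairwise disjoint. With the operators of Lemma \ref{LemCopy} for $Y'$, put
\[
 e'\xi=\sum_{i\in\Lambda}(e_{O_i}\xi_i)\circ(\kappa'_{i^*})^{-1},\qquad
 (q'b)_i=q_{O_i}(b\circ\kappa'_{i^*}).
\]
If $K'_{i^*}$ meets $K'_j$, then $x_i$ lies within $O(r)$ of $x_{\pi(j)}$. This
leaves $O(1)$ possibilities for $i$. So both maps are controlled, and $q'e'=\id$
as before. Since $\iota p$ is constant on each $K'_{i^*}$, we have $q'\iota=0$.

3. Choose $\lambda\in R^*$ with $\lambda(1_R)=1$, and a point $z_y\in N_y$ for
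each $y\in\Sigma$. Put
\[
 J=\iota\,\Pi,\qquad Qb=\Pi\big(y\mapsto\lambda(b(z_y))\big).
\]
These maps preserve $1$, and they are controlled by \eqref{EqPi1} and
\eqref{EqIota}. The estimate for $Jp-\iota p=\iota(\Pi p-p)$ follows from
\eqref{EqPi2} and \eqref{EqIota}. Since $Q\iota=\Pi$, we have
\[
 QJp-p=Q(Jp-\iota p)+(\Pi p-p),
\]
which gives the other estimate.
\end{proof}

\section{Controlled isomorphisms and perturbed products}\label{SecConstr}

We first show that a controlled isomorphism which is close to $\iota$ on smooth
functions has a small defect on all of $A$. In the second subsection we construct
such an isomorphism.

\subsection{The estimate of the defect}

\begin{theorem}\label{TheoDefect}
Let $T:A\to B$ be a controlled isomorphism such that $T1=1$ and
\begin{equation}\label{EqClose}
 \|Tp-\iota p\|_r\le Cr^{m+1}\|p\|_{C^\ell}\qquad(p\in C^\infty(M)).
\end{equation}
Then, in the fixed norm of $A$,
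\[
 \|D_T(f,g)\|\le Cr^\theta\|f\|\,\|g\|\qquad(f,g\in A).
\]
\end{theorem}

\begin{proof}
Write $D=D_T$. We use three properties of this bilinear map. First, $T1=1$ gives
\begin{equation}\label{EqD1}
 D(1,g)=D(f,1)=0 .
\end{equation}
Second, $T$ and $T^{-1}$ are controlled, and the products of $A$ and $B$ satisfy
the inequality in \eqref{EqGlue}. So there is a constant $c$ such that
\begin{equation}\label{EqD2}
 |D(f,g)|_i\le C\,|f|_{x_i,c}\,|g|_{x_i,c}\qquad(i\in\Lambda).
\end{equation}
Third, for smooth $p$ and $p'$, multiplicativity of $\iota$ gives
\[
 Tp\cdot Tp'-T(pp')=(Tp-\iota p)\,Tp'+\iota p\,(Tp'-\iota p')-(T-\iota)(pp').
\]
We have $\|Tp'\|_r\le C\|p'\|_{C^\ell}$ and $\|\iota p\|_r\le C\|p\|_{C^\ell}$.
Using \eqref{EqClose} and applying $T^{-1}$, we obtain
\begin{equation}\label{EqD3}
 \|D(p,p')\|_r\le Cr^{m+1}\|p\|_{C^\ell}\|p'\|_{C^\ell}.
\end{equation}

Now let $\|f\|,\|g\|\le1$. Fix $i\in\Lambda$ and put $x=x_i$. Let $p$ and $p'$ be
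the smooth functions attached to $f$ and $g$ at $x$ by Lemma \ref{LemGrid}.4. By
\eqref{EqD1},
\[
 D(f,g)=D(p,p')+D\big(f-p,\ g-g(x)\big)+D\big(p-p(x),\ g-p'\big).
\]
In the seminorm $|\cdot|_{x,c}$, the functions $f-p$ and $g-p'$ are $O(r^s)$, and
the functions $g-g(x)$ and $p-p(x)$ are $O(r^{s_1})$. Therefore \eqref{EqD2} and
\eqref{EqD3} give
\[
 |D(f,g)|_i\le C\big(r^{m+1}+r^{s+s_1}\big)\le Cr^{s+\theta}.
\]
This holds for every $i$. By Lemma \ref{LemGrid}.3 we conclude that
$\|D(f,g)\|\le Cr^{-s}\|D(f,g)\|_r\le Cr^\theta$.
\end{proof}

\subsection{Construction of the isomorphism}

A neighbour of $A$ is by definition isomorphic to $A$ as a Banach space.
Conversely, suppose that $A$ and $B$ are isomorphic as Banach spaces.

\medskip
{\bf 1. The two model spaces agree}: by Corollary \ref{CorBanach} we have
$X\cong A\cong B\cong X'$. We fix one isomorphism $X\cong X'$, independent of $r$.
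By Propositions \ref{PropA}.1 and \ref{PropB}.1, $B$ is then a retract of
$X^\Lambda$ and $A$ is a retract of $X'^\Lambda$.

\medskip
{\bf 2. $A$ absorbs $B$}: apply Proposition \ref{PropAbsorb} with $F=A$, $E=B$ and
the maps of Proposition \ref{PropA}.2. We obtain a controlled isomorphism
$U_A:A\to A\oplus B$ such that
\[
 U_A1=(1,0),\qquad \|U_Ap-(p,0)\|_r\le Cr^{m+1}\|p\|_{C^\ell}.
\]

\medskip
{\bf 3. $B$ absorbs $A$}: in the same way, Proposition \ref{PropB}.2 gives a
controlled isomorphism $U_B:B\to B\oplus A$ such that
\[
 U_B(\iota p)=(\iota p,0)\qquad(p\in C^\infty(M)).
\]

\medskip
{\bf 4. The summands are exchanged by two shears}: this is the device of
Whitehead's lemma. Define $W:A\oplus B\to B\oplus A$ by
\[
 W(f,b)=\big(b+Jf,\ f-Q(b+Jf)\big).
\]
Its inverse is $(b,f)\mapsto\big(f+Qb,\ b-J(f+Qb)\big)$, so $W$ is a controlled
isomorphism. By Proposition \ref{PropB}.3,
\[
 W(1,0)=(1,0),\qquad \|W(p,0)-(\iota p,0)\|_r\le Cr^{m+1}\|p\|_{C^\ell}.
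\]

\medskip
{\bf 5. Proof of Theorem \ref{Main}.1}: the composite
\[
 T=U_B^{-1}\,W\,U_A:A\longrightarrow B
\]
is a controlled isomorphism. By steps 2--4 it satisfies $T1=1$ and
\eqref{EqClose}. The product $f\times g=T^{-1}(Tf\cdot Tg)$ is associative, has
unit $1$, and makes $A$ isomorphic to $B$. By Theorem \ref{TheoDefect} it is a
$Cr^\theta$-perturbation, and $r$ may be taken arbitrarily small.

\medskip
{\bf 6. Proof of Theorem \ref{Main}.2}: if $\dim N=n$ and $\dim R<\infty$,
Corollary \ref{CorBanach} gives $\Cl(N,R)\cong X^{\dim R}\cong X\cong A$ as Banach
spaces, so statement 1 applies. The choice $R=M_2(\CC)$ gives a noncommutative
neighbour, hence $A$ is not stable.\hfill$\Box$

\medskip
The choice $R=\CC[t]/(t^2)$ gives a commutative neighbour which is not
semisimple. Since $N$ is the character space of $\Cl(N)$, the choice $R=\CC$ shows
that $A$ is unstable even among commutative semisimple algebras. Neighbours of
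other dimensions come from known isomorphisms of Banach spaces.

\begin{cor}\label{CorDim}
Let $N$ be a manifold of any dimension.
\begin{enumerate}
\item For $k\ge1$, the algebra $C(N)$ is a neighbour of $C^k[0,1]$.
\item For $0<\alpha,\beta<1$, the algebra $C^{0,\beta}(N)$ is a neighbour of
$C^{0,\alpha}(M)$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Milutin's theorem \cite{Mil66} says that $C(K)\cong C[0,1]$ for every
uncountable compact metric space $K$. It applies to $C(N)$, and also to
$C^k[0,1]\cong\CC^k\oplus C[0,1]$.

2. For $0<\alpha<1$ and every $n$, the space $C^{0,\alpha}(I^n)$ is isomorphic to
$\ell^\infty$ \cite{BFT69}. By Corollary \ref{CorBanach}, so are both algebras.
\end{proof}

\section{Hochschild cohomology and Lipschitz algebras}\label{SecCohom}

It remains to prove statements 3 and 4 of Theorem \ref{Main}. Both follow from
the structure of the algebra near a single point, which we isolate in the first
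subsection.

\subsection{Approximate tangent spaces}

\begin{defi}\label{DefTangent}
Let $\mathcal A$ be a commutative unital Banach algebra. A Banach space $E$ is an
{\em approximate tangent space} of $\mathcal A$ if there is a constant $C$ with
the following property. For every $\varepsilon>0$ there are a character $\chi$ and
operators $e:E\to\mathcal A$ and $q:\mathcal A\to E$, of norm at most $C$, such
that $qe=\id$, $\chi e=0$ and
\begin{align}
 \|(f-\chi(f))\,e\xi\|&\le\varepsilon\|f\|\,\|\xi\|,\label{EqT1}\\
 \|q(fg)-\chi(f)qg-\chi(g)qf\|&\le\varepsilon\|f\|\,\|g\|.\label{EqT2}
\end{align}
\end{defi}

If $q1=0$, the left side of \eqref{EqT2} is $\|q(f_0g_0)\|$, where
$f_0=f-\chi(f)$ and $g_0=g-\chi(g)$.

\begin{prop}\label{PropTangent}
\begin{enumerate}
\item $X$ is an approximate tangent space of $A=\Cl(M)$.
\item If $K$ is an infinite compact metric space, $\ell^\infty$ is an approximate
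tangent space of $\Lip(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$, $g$ and $\xi$ have norm at most $1$.

1. Take one cube $K_i$ of the grid of scale $r$, and an open set $O$ as in Lemma
\ref{LemCopy} which avoids the centre of $I^n$. Put
\[
 \chi(f)=f(x_i),\qquad e\xi=r^s(e_O\xi)\circ\kappa_i^{-1},\qquad
 qf=r^{-s}q_O(f\circ\kappa_i).
\]
Then $qe=\id$, $\chi e=0$ and $q1=0$. By Lemma \ref{LemGrid} we have
$\|e\xi\|_r\le Cr^s$ and $\|f_0\,e\xi\|_r\le Cr^{s+s_1}$. Hence $\|e\xi\|\le C$
and $\|f_0\,e\xi\|\le Cr^{s_1}$.

Let $p$ and $p'$ be attached to $f_0$ and $g_0$ at $x_i$ by Lemma \ref{LemGrid}.4.
Then $|f_0-p|_i$ and $|g_0-p'|_i$ are $O(r^s)$, while $|g_0|_i$ and $|p|_i$ are
$O(r^{s_1})$. So $|f_0g_0-pp'|_i\le Cr^{s+s_1}$. By \eqref{EqTaylor}, $qp$ and
$q(pp')$ are $O(r^{m+1-s})$. It follows that $\|qf\|\le C$ and
$\|q(f_0g_0)\|\le Cr^\theta$. It suffices to take $r$ small.

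2. Let $x$ be a non-isolated point of $K$. Choose points $y_\nu$ whose distances
$t_\nu=\dist(y_\nu,x)$ satisfy $t_1\le r$ and $0<t_{\nu+1}\le t_\nu/4$. The
functions
\[
 w_\nu=\max\big(0,\ t_\nu/2-\dist(\cdot,y_\nu)\big)
\]
are $1$-Lipschitz. They vanish outside the pairwise disjoint sets
$\{t_\nu/2<\dist(\cdot,x)<3t_\nu/2\}$. Put
\[
 \chi(f)=f(x),\qquad e\xi=\sum_\nu\xi_\nu w_\nu,\qquad
 (qf)_\nu=\frac{2\,(f(y_\nu)-f(x))}{t_\nu}.
\]
Then $qe=\id$, $\chi e=0$, $q1=0$, $\|q\|\le2$ and $\|q(f_0g_0)\|\le2r$. The
function $w=e\xi$ is $2$-Lipschitz and bounded by $r/2$. If $w(y)\ne0$, then
$|f_0(y)|\le3r/2$, so that for every $z\in K$
\[
 |(f_0w)(y)-(f_0w)(z)|\le|f_0(y)|\,|w(y)-w(z)|+|f_0(y)-f_0(z)|\,|w(z)|
 \le4r\dist(y,z).
\]
Hence $\|f_0w\|\le Cr$, and again it suffices to take $r$ small.
\end{proof}

\subsection{Non-vanishing of the cohomology}

The space $H^d(\mathcal A,\mathcal A)$ is the cohomology of the complex of bounded
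multilinear maps with values in $\mathcal A$, whose coboundary is
\begin{align*}
 (\delta z)(f_0,\dots,f_d)={}&f_0\,z(f_1,\dots,f_d)
 +\sum_{a=1}^d(-1)^az(f_0,\dots,f_{a-1}f_a,\dots,f_d)\\
 &+(-1)^{d+1}z(f_0,\dots,f_{d-1})\,f_d .
\end{align*}
As in the Hochschild--Kostant--Rosenberg theorem \cite{HKR62}, we use the
antisymmetrization
\[
 (\Alt z)(f_1,\dots,f_d)=\sum_{\sigma\in S_d}\operatorname{sgn}(\sigma)\,
 z(f_{\sigma(1)},\dots,f_{\sigma(d)}).
\]

\begin{lemma}\label{LemAlt}
If $\mathcal A$ is commutative and semisimple, then $\Alt z=0$ for every bounded
cocycle $z$ of degree $d\ge1$.
\end{lemma}

\begin{proof}
For $g\in\mathcal A$ put
\[
 (i_gz)(f_1,\dots,f_{d-1})=\sum_{a=0}^{d-1}(-1)^a
 z(f_1,\dots,f_a,g,f_{a+1},\dots,f_{d-1}).
\]
This is the usual homotopy for the action of the inner derivation defined by $g$.
That derivation is zero, so $\delta i_g+i_g\delta=0$. Therefore
\[
 (\Alt z)(\,\cdot\,,g_2,\dots,g_d)=\pm\, i_{g_2}\cdots i_{g_d}z
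\]
is a bounded $1$-cocycle, that is, a bounded derivation of $\mathcal A$. By the
Singer--Wermer theorem \cite{SW55}, such a derivation takes its values in the
radical, which is zero.
\end{proof}

\begin{theorem}\label{TheoCohom}
Let $\mathcal A$ be a commutative semisimple unital Banach algebra with an
infinite-dimensional approximate tangent space $E$. Then
$H^{d+1}(\mathcal A,\mathcal A)$ is non-Hausdorff and infinite-dimensional for
every $d\ge1$.
\end{theorem}

\begin{proof}
Fix $\xi_1,\dots,\xi_d\in E$ and $\lambda_1,\dots,\lambda_d\in E^*$ which are
biorthogonal. For a given $\varepsilon$, take $\chi$, $e$ and $q$ as in Definition
\ref{DefTangent}. Put $u_a=e\xi_a$ and
\[
 c(f_1,\dots,f_d)=\lambda_1(qf_1)\cdots\lambda_d(qf_d)\,u_1 .
\]
Let $f_0,\dots,f_d$ have norm at most $1$, and put
$v_a=\chi(f_a)\,c(f_0,\dots,\widehat{f_a},\dots,f_d)$. By \eqref{EqT1} and
\eqref{EqT2}, $(\delta c)(f_0,\dots,f_d)$ differs by $O(\varepsilon)$ from
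\[
 v_0+\sum_{a=1}^d(-1)^a(v_{a-1}+v_a)+(-1)^{d+1}v_d=0 .
\]
So $\|\delta c\|=O(\varepsilon)$.

On the other hand, for every cocycle $z$, Lemma \ref{LemAlt} gives
\[
 \Alt(c-z)(u_1,\dots,u_d)=(\Alt c)(u_1,\dots,u_d)=u_1 .
\]
The $u_a$ are bounded independently of $\varepsilon$, and
$\|u_1\|\ge\|\xi_1\|/C$. Hence the distance from $c$ to the space of cocycles is
bounded below by a positive constant independent of $\varepsilon$.

By the open mapping theorem, the coboundaries of degree $d+1$ do not form a closed
subspace. They therefore have infinite codimension in the cocycles, because a
bounded operator between Banach spaces with finite-dimensional cokernel has closed
range.
\end{proof}

Together with Proposition \ref{PropTangent}, this proves statement 3 of Theorem
\ref{Main}, and its analogue for $\Lip(K)$.

\begin{rem}\label{RemFormal}
Let $\star$ be an associative product on $A[[t]]$ which deforms the pointwise
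product and has bounded bilinear coefficients. If $\star$ were not commutative,
the first nonzero coefficient of its commutator would be a bounded derivation in
each argument. This contradicts the Singer--Wermer theorem. So formal deformation
theory does not detect the noncommutative neighbours of $A$.
\end{rem}

\subsection{Perturbations concentrated near a point}

\begin{prop}\label{PropPoint}
Let $E$ be an approximate tangent space of $\mathcal A$, and let $R$ be a unital
Banach algebra such that $E\cong E\oplus R$ as Banach spaces. Then
$\mathcal A\times R$ is a neighbour of $\mathcal A$.
\end{prop}

\begin{proof}
Fix an isomorphism $\Phi=(\Phi_1,\Phi_2):E\to E\oplus R$. For a given
$\varepsilon$, take $\chi$, $e$ and $q$ as in Definition \ref{DefTangent}, and put
\[
 V=e(\Phi_1-\id)q,\qquad
 Tf=\big(f+Vf,\ \chi(f)1_R+\varepsilon\,\Phi_2qf\big).
\]
Since $\chi V=0$, the map $T$ is invertible, with
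\[
 T^{-1}(g,b)=g-eqg+e\,\Phi^{-1}\big(qg,\ \varepsilon^{-1}(b-\chi(g)1_R)\big).
\]
Let $\|f\|,\|g\|\le1$. Then $Tf\cdot Tg-T(fg)=(w,b)$, where
\begin{align*}
 w&=f\,Vg+g\,Vf-V(fg)+Vf\cdot Vg,\\
 b&=\varepsilon\,\Phi_2\big(\chi(f)qg+\chi(g)qf-q(fg)\big)
 +\varepsilon^2\,\Phi_2qf\cdot\Phi_2qg .
\end{align*}
By \eqref{EqT1} and $\chi V=0$, the element $w$ differs by $O(\varepsilon)$ from
$\chi(f)Vg+\chi(g)Vf-V(fg)$. So \eqref{EqT2} gives $\|w\|=O(\varepsilon)$ and
$\|b\|=O(\varepsilon^2)$. Moreover $\chi(w)=0$. The formula for $T^{-1}$ now shows
that $\|D_T(f,g)\|=\|T^{-1}(w,b)\|=O(\varepsilon)$.
\end{proof}

If $K$ is infinite, we apply this with $E=\ell^\infty$ and $R=M_2(\CC)$. We find
that $\Lip(K)\times M_2(\CC)$ is a neighbour of $\Lip(K)$, which is therefore not
stable. If $K$ is finite, then $\Lip(K)=\CC^K$ has no Hochschild cohomology in
positive degrees, so it is stable by the criterion of \cite{Joh77,RT77}. This
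completes the proof of Theorem \ref{Main}.

\appendix
\section{Appendix: estimates for grids}\label{App}

We specify the grids and prove Lemma \ref{LemGrid}.

Choose finitely many embeddings $\kappa^a:I^n\to N$ such that the interiors of
their images, relative to $N$, cover $N$. Each $\kappa^a$ is the restriction of a
parametrization defined near $I^n$, either in $\RR^n$ or, at the boundary of $N$,
in the half-space $y_n\ge0$. We call a face of $I^n$ {\em free} if it is not
mapped into $\partial N$. Fix a smooth partition of unity $(\omega_a)$, with
$\omega_a$ supported in the interior of $\kappa^a(I^n)$.

The grid consists of the maps $\kappa_i=\kappa^a\circ\sigma$, where $\sigma$ is a
homothety of $I^n$ onto a subcube of side $r$ with vertices in
$(r/2)\mathbb Z^n$. The $\kappa^a$ are bi-Lipschitz onto their images, which gives
statement 1.

\medskip
{\bf Statement 2.} Fix a smooth function $\psi\ge0$ on $\RR$, supported in
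$(-\frac34,\frac34)$, whose integer translates have sum $1$. Write $r=2/\nu$. For
$1\le l\le\nu-1$, attach the function $\psi(\nu t-l)$ to the interval
$[(l-1)/\nu,(l+1)/\nu]$. Add $\psi(\nu t)$ to the first of these functions and
$\psi(\nu t-\nu)$ to the last. Taking products, we obtain a partition of unity
$(\psi_\sigma)$ on $I^n$. The function $\psi_\sigma$ is supported in the interior
of $\sigma(I^n)$ relative to $I^n$, and each derivative of
$\psi_\sigma\circ\sigma$ is bounded independently of $r$. Put
$\varphi_i=\omega_a\cdot\big(\psi_\sigma\circ(\kappa^a)^{-1}\big)$.

For a function $w$ on $I^n$ or on $N$, consider the norm
\[
 \|w\|_{(r)}=\sum_{l=0}^kr^l\|w\|_{C^l}+r^s\|w\|_{\Cl}.
\]
A fixed operator which is bounded for each of the classes $C^0,\dots,C^k,\Cl$ is
bounded for these norms, uniformly in $r$. This applies to multiplication by
$\omega_a$ and to composition with $\kappa^a$. It also applies to the extension by
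zero of $w\circ(\kappa^a)^{-1}$, for functions $w$ vanishing near the free faces:
one first extends $w$ by zero to a slightly larger box, and then uses a fixed
cut-off.

Scaling gives $\|w\circ\sigma\|_Y\le C\|w\|_{(r)}$, and hence
\begin{equation}\label{EqScaled}
 \|f\|_r\le C\|f\|_{(r)}.
\end{equation}
It also gives $\|\psi_\sigma\cdot(u\circ\sigma^{-1})\|_{(r)}\le C\|u\|_Y$, and the
same bound without the factor $\psi_\sigma$ when $u$ is supported in
$[\frac14,\frac34]^n$. Statement 2 follows by combining these estimates.

\medskip
{\bf Statement 3.} The upper bound follows from \eqref{EqScaled}. For the lower
bound, the derivatives of $f\circ\kappa^a$ of order $l\le k$ are at most
$Cr^{-l}\|f\|_r$. In the H\"older case, consider two points of $I^n$. If their
coordinates differ by at most $r/2$, they lie in a common subcube. The H\"older
quotient of a derivative of order $k$ is then at most $Cr^{-s}\|f\|_r$, by
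scaling. Otherwise their distance exceeds $r/2$, and the same bound follows from
the bound on the derivative itself.

\medskip
{\bf Statement 4.} Fix smooth functions $\tilde\omega_a$, supported in the
interior of $\kappa^a(I^n)$ and equal to $1$ near the support of $\omega_a$. Let
$\|f\|\le1$, and choose $a$ such that $x$ lies in the support of $\omega_a$. Let
$p$ be the product of $\tilde\omega_a$ with the Taylor polynomial of $f$ of degree
$k$ at $x$, computed in the chart $\kappa^a$. Then $\|p\|_{C^\ell}\le C$ and
$\|f-p\|\le C$.

By Taylor's formula, the derivatives of $f-p$ of order $l\le k$ at a point $y$ are
$O(\dist(x,y)^{s-l})$. By the chain rule this holds in each of our finitely many
charts. On a cube $K_j$ with $\dist(x_j,x)\le cr$, composition with $\kappa_j$
multiplies the derivatives of order $l$ by $r^l$, and the H\"older seminorm of the
derivatives of order $k$ by $r^s$. So $|f-p|_j\le Cr^s$.

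Finally, $f-f(x)$ is $O(r^{s_1})$ on such a cube. The other terms of
$|f-f(x)|_j$ carry a factor $r^l$ with $l\ge1$, or a factor $r^s$. This gives the
last estimate.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BFT69} R.~Bonic, J.~Frampton, A.~Tromba, {\em $\Lambda$-manifolds},
J. Funct. Anal. 3 (1969), 310--320.

\bibitem{Cra04} M.~Crainic, {\em On the perturbation lemma, and deformations},
arXiv:math/0403266.

\bibitem{Hes41} M.~R.~Hestenes, {\em Extension of the range of a differentiable
function}, Duke Math. J. 8 (1941), 183--192.

\bibitem{HKR62} G.~Hochschild, B.~Kostant, A.~Rosenberg, {\em Differential forms
on regular affine algebras}, Trans. Amer. Math. Soc. 102 (1962), 383--408.

\bibitem{Jar85} K.~Jarosz, {\em Perturbations of Banach Algebras}, Lecture Notes
in Math. 1120, Springer, 1985.

\bibitem{Jar88} K.~Jarosz, {\em $H^\infty(D)$ is stable}, J. London Math. Soc. 37
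(1988), 490--498.

\bibitem{Jar15} K.~Jarosz, {\em Perturbations of the ball algebra}, Ann. Funct.
Anal. 6 (2015), no.~3, 53--59.

\bibitem{Joh77} B.~E.~Johnson, {\em Perturbations of Banach algebras}, Proc.
London Math. Soc. 34 (1977), 439--458.

\bibitem{Joh77b} B.~E.~Johnson, {\em Stability of Banach algebras}, in: General
Topology and its Relations to Modern Analysis and Algebra IV, Lecture Notes in
Math. 609, Springer, 1977, 109--114.

\bibitem{Kaw20} K.~Kawamura, {\em Derivations and cohomologies of Lipschitz
algebras}, Banach J. Math. Anal. 14 (2020).

\bibitem{Kle88} A.~S.~Kleshchev, {\em Homological dimension of Banach algebras of
smooth functions is equal to infinity}, Vestnik Moskov. Univ. Ser. I Mat. Mekh.
(1988).

\bibitem{Mil66} A.~A.~Milutin, {\em Isomorphism of the spaces of continuous
functions over compact sets of the cardinality of the continuum}, Teor. Funktsii
Funktsional. Anal. i Prilozhen. 2 (1966), 150--156.

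\bibitem{Mit70} B.~S.~Mityagin, {\em The homotopy structure of the linear group of
a Banach space}, Russian Math. Surveys 25 (1970), no.~5, 59--103.

\bibitem{PW85} E.~K.~Pedersen, C.~A.~Weibel, {\em A nonconnective delooping of
algebraic $K$-theory}, in: Algebraic and Geometric Topology, Lecture Notes in
Math. 1126, Springer, 1985, 166--181.

\bibitem{Pel60} A.~Pe{\l}czy\'nski, {\em Projections in certain Banach spaces},
Studia Math. 19 (1960), 209--228.

\bibitem{RT77} I.~Raeburn, J.~L.~Taylor, {\em Hochschild cohomology and
perturbations of Banach algebras}, J. Funct. Anal. 25 (1977), 258--266.

\bibitem{Roc79} R.~Rochberg, {\em The disk algebra is rigid}, Proc. London Math.
Soc. 39 (1979), 119--129.

\bibitem{SW55} I.~M.~Singer, J.~Wermer, {\em Derivations on commutative normed
algebras}, Math. Ann. 129 (1955), 260--264.

\end{thebibliography}

\end{document}
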